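\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\cA}{\mathcal A}
\newcommand{\Da}{\Delta_\alpha}

\begin{document}

\title{A short proof of the spectral instability\\ of boundary layer flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the theorem of Grenier, Guo and Nguyen that shear flows of boundary layer type have modes growing at the rate $R^{-1/2}$ when the Reynolds number $R$ is large. We cover the wave numbers from order $R^{-1/4}$ to order $R^{-1/6}$, and to order $R^{-1/10}$ for profiles of Blasius type. The profile need only be $C^4$, and it may have several critical layers. The proof rests on an algebraic identity which factors the Orr--Sommerfeld equation, up to a small remainder, into an Airy operator and a second order operator with regular coefficients. One $L^2$ estimate then replaces the Rayleigh--Airy iteration, the Langer transformation and the Airy functions. An appendix shows that a nondegeneracy condition, implicit in the original work, cannot be omitted.
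\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A shear flow which is stable in an ideal fluid may be destabilized by a small viscosity. This was discovered by Heisenberg, Tollmien, Schlichting and Lin by means of formal expansions; see \cite{DR,Lin}. For boundary layers it was proved by Grenier, Guo and Nguyen \cite{GGN}. The purpose of the present paper is to prove their theorem by elementary means.

We consider the Navier--Stokes equations on $\mathbb R\times\mathbb R_+$, linearized about $u_0=(U(z),0)$:
\begin{equation}\label{NS}
v_t+u_0\cdot\nabla v+v\cdot\nabla u_0+\nabla p=\frac1R\Delta v,\qquad \nabla\cdot v=0,\qquad v|_{z=0}=0 .
\end{equation}
A mode is a nonzero solution of the form
\begin{equation}\label{mode}
(v,p)=e^{i\alpha(y-ct)}\big(\hat v(z),\hat p(z)\big),\qquad \hat v=(\phi',-i\alpha\phi),
\end{equation}
with $\alpha>0$ and $\hat v\to0$ at infinity. Its growth rate is $\alpha\Im c$. With $\Da=\partial_z^2-\alpha^2$ and $\nu=1/(\alpha R)$, the stream function solves the Orr--Sommerfeld equation
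\begin{equation}\label{OS}
i\nu\Da^2\phi+(U-c)\Da\phi-U''\phi=0,\qquad \phi(0)=\phi'(0)=0 .
\end{equation}

\medskip
{\bf The formal theory.} For $\nu=0$, \eqref{OS} is the Rayleigh equation, which is singular in the critical layers, where $U$ is close to $c$. Matching its solutions with primitives of Airy functions predicts instability for $\alpha_{\rm low}<\alpha<\alpha_{\rm up}$, where
\begin{itemize}
\item for general boundary layer profiles, $\alpha_{\rm low}\approx R^{-1/4}$ and $\alpha_{\rm up}\approx R^{-1/6}$;
\item for profiles of Blasius type, that is $U''(0)=U'''(0)=0$, $\alpha_{\rm low}\approx R^{-1/4}$ and $\alpha_{\rm up}\approx R^{-1/10}$.
\end{itemize}
A recent account of this computation is \cite{BDG}.

\medskip
{\bf Earlier proofs.} In \cite{GGN}, exact solutions are obtained by inverting the Rayleigh operator and a fourth order Airy operator in turn. Convergence follows from pointwise bounds on their Green functions, derived through the Langer transformation. Bian and Grenier \cite{BG1,BG2} gave streamlined presentations, again built on Rayleigh solutions and Airy functions. Chen, Wu and Zhang \cite{CWZ} modified the iteration and the Langer transformation. They removed the analyticity of $U$ used in \cite{GGN}, and found neutral modes near both branches when $U''(0)<0$. Related constructions treat the Hartmann layer \cite{LYZ}, subsonic flows \cite{MWWZ} and the neutral curves of Poiseuille flow \cite{LWZ}.

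We prove the following form of \cite[Theorem 1.1]{GGN}.

\begin{theorem}\label{main}
Let $U\in C^4([0,\infty))$ be real, with $U'(0)>0$ and
\begin{equation}\label{decay}
\sup_{z\ge0}e^{\eta_0z}\big|\partial_z^k(U-U_+)\big|<\infty,\qquad k=0,\dots,4,
\end{equation}
for some constants $U_+$ and $\eta_0>0$. Assume that the wall value is nondegenerate:
\begin{equation}\label{ND}
U_+\ne U(0),\qquad\text{and}\qquad U'(z)\neq0\ \text{ whenever }\ U(z)=U(0).
\end{equation}
Let $m=0$. In the Blasius case, where $U''=U'''=0$ whenever $U=U(0)$, let $m=2$. Then there is a constant $A$ such that, for all large $R$ and all $\alpha$ with
\begin{equation}\label{range}
AR^{-1/4}\le\alpha\le A^{-1}R^{-1/(6+2m)},
\end{equation}
the problem \eqref{NS} has a mode \eqref{mode}, exponentially decaying in $z$, with
\begin{equation}\label{rate}
\frac\gamma2R^{-1/2}\le\alpha\Im c\le2\gamma R^{-1/2},\qquad
\gamma=\frac{U'(0)^{3/2}}{\sqrt2\,|U_+-U(0)|}.
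\end{equation}
\end{theorem}

Condition \eqref{ND} is not printed in the statement in \cite{GGN}, but the proof there uses a stronger one. It needs $U_+-c$ to stay away from zero as $c\to U(0)$, and it needs the critical layer near the wall to be the only one; see Lemmas 3.2 and 3.3 and Section 4.2 of the arXiv version. This amounts to $U_+>U(0)$ and $U(z)>U(0)$ for $z>0$. All such profiles satisfy \eqref{ND}, and for them our Blasius condition is just $U''(0)=U'''(0)=0$. Some condition of this kind is necessary: Appendix \ref{app} shows that the theorem is false if \eqref{ND} is deleted. The appendix is not used in the proof of the theorem.

As in \cite{GGN}, the constants in the range of wave numbers are not specified; compare the description of that result in \cite[Section 1.1]{CWZ}. We do not locate the neutral curves, on which \eqref{rate} cannot hold.

Our proof never solves the Rayleigh equation. Since $U'$ and $U-c$ do not vanish together, we can write $U''=b_1U'+b_0(U-c)$ with regular coefficients. We then take
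\[
\Omega=\Da\phi-b_1\phi'-b_0\phi
\]
as the unknown. This removes the term $U''\phi$ from the equation. What remains is an Airy equation for $\Omega$, forced mainly by the pressure, which is small for long waves.

Several ingredients come from elsewhere. The splitting into a slow and a fast mode, and the Stokes layer which approximates the latter, are classical \cite{DR,GGN}. The unknown $\Omega$ is a variant of the good unknown $\phi''-(U''/U')\phi'$ used for the monotone Prandtl equation by Alexandre, Wang, Xu and Yang \cite{AWXY} and by Masmoudi and Wong \cite{MW}. Energy estimates for the Airy operator under an artificial boundary condition are standard; see \cite{CLWZ,GMM}. Chen, Wu and Zhang \cite{CWZ} regularize $1/(U-c)$ by a complex shift. We use a real regularization instead, which spares us the computation of any imaginary part in the critical layer. No result of these papers is used below.

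\medskip
\noindent{\bf Notation.} Subtracting $U(0)$ from $U$ and $c$, we assume $U(0)=0$, and we put $\lambda=U'(0)$. The constants in $\lesssim$, $\approx$ and $O(\cdot)$ depend only on $U$. We write $f\ll g$ or $f=o(g)$ if $f/g\to0$ as $A\to\infty$, uniformly in all other parameters. The constant $A$ is always taken large. The norm of $L^2(\mathbb R_+)$ is $\|\cdot\|$.

\section{Strategy of proof}

\subsection{Scales}

Let
\[
\mu=\frac1{\alpha\sqrt R},\qquad \delta=\nu^{1/3},\qquad \tau=\frac\mu\alpha,
\qquad\text{so that}\qquad \nu=\delta^3=\alpha\mu^2 .
\]
Here $\mu$ is the width of the Stokes layer at the wall, and $\delta$ is the width of a critical layer. The range \eqref{range} gives $\alpha^{2+m}\ll\mu\ll\alpha$. Hence $\alpha\ll1$ and $\alpha^4\ll\mu$. Since $(\delta/\tau)^3=\alpha^4/\mu$ and $(\alpha^3/\delta)^3=(\alpha^4/\mu)^2$, we obtain
\begin{equation}\label{scales}
\mu\ll\delta\ll\alpha\ll1,\qquad \alpha^{1+m}+\delta\ll\tau\ll1,\qquad \delta^{-1/2}\le\alpha^{-3/2}.
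\end{equation}
Throughout the proof, $c$ lies in the rectangle
\[
Q=\Big\{c:\ \frac a2\le\frac{\Re c}\alpha\le2a,\quad \frac\gamma2\le\frac{\Im c}\mu\le2\gamma\Big\},
\qquad a=\frac{U_+^2}\lambda,\quad \gamma=\frac\lambda{\sqrt{2a}} .
\]
Every $c\in Q$ satisfies \eqref{rate}, so it suffices to find an eigenvalue in $Q$.

\subsection{Operators}

Put $V=U-c$. By \eqref{ND}, $U'^2+U^2$ is bounded below. So is $|U'^2+V^2|$, because $c$ is small. We may therefore define
\[
b_1=\frac{U''U'}{U'^2+V^2},\qquad b_0=\frac{U''V}{U'^2+V^2},\qquad\text{so that}\qquad U''=b_1U'+b_0V .
\]
For $j=0,1$ we have
\begin{equation}\label{b}
|b_j|\lesssim|U''|,\qquad |b_j|+|b_j'|+|b_j''|\lesssim e^{-\eta_0z},\qquad |\Im b_j|\lesssim\mu e^{-\eta_0z}.
\end{equation}
The Airy operator, the regular operator and the pressure are
\[
\cA=i\nu\Da+V,\qquad L=\Da-b_1\partial_z-b_0,\qquad p_\phi(z)=\alpha^2\int_z^\infty\cA\phi .
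\]
The remainder is
\[
T\phi=b_1p_\phi-i\nu E\phi,\qquad E\phi=2b_1'\phi''+b_1''\phi'+\Da(b_0\phi).
\]

\begin{lemma}\label{factor}
Let $\phi$ and $\phi'$ decay exponentially, let $L\phi\in H^2\cap L^1$, and suppose that
\begin{equation}\label{red}
\cA L\phi=T\phi .
\end{equation}
Then
\begin{equation}\label{mom}
\cA\phi'-U'\phi+p_\phi=0,\qquad \alpha^2\cA\phi+p_\phi'=0 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{b}, $\phi\in H^4$ and $\phi''\in L^1$. The second equation follows from the definition of $p_\phi$. Let $r=\cA\phi'-U'\phi+p_\phi$. Then $r'=\cA\Da\phi-U''\phi$, and since $U''-b_1U'=b_0V$,
\[
r'-b_1r=\cA\Da\phi-b_1\cA\phi'-b_0V\phi-b_1p_\phi .
\]
By the Leibniz rule, $\cA(b_1\phi'+b_0\phi)=b_1\cA\phi'+b_0V\phi+i\nu E\phi$. Therefore
\[
r'-b_1r=\cA L\phi-T\phi=0 .
\]
As $b_1$ is integrable and $r\to0$ at infinity, $r=0$.
\end{proof}

The equations \eqref{mom} are exactly the two momentum equations in \eqref{NS} for \eqref{mode} with $\hat p=p_\phi$. At the wall, the first one shows that
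\begin{equation}\label{wall}
\text{if }\phi'(0)=0,\quad\text{then}\quad \lambda\phi(0)=J(\phi),\qquad\text{where }\ J(\phi):=i\nu\phi'''(0)+p_\phi(0).
\end{equation}

\subsection{Outline of the construction}

We invert $L$ in Section \ref{secL} and $\cA$ in Section \ref{secA}, and treat $T$ as a perturbation. This gives a slow solution and a fast solution of \eqref{red}. By \eqref{wall}, $c$ is an eigenvalue if the ratio $J(\phi)/\phi'(0)$ is the same for both. These ratios have size $\alpha$, and we need their imaginary parts up to $o(\mu)$. It will thus be enough to know $L\phi$ up to an error $o(\tau)$ in $L^1$.

\subsection{Function spaces}

Let $\eta=\eta_0/3$, $W=U-\Re c$ and $\rho=(W^2+\delta^2)^{1/2}$. By \eqref{ND}, $U$ has finitely many zeros. Near each of them $U$ can be used as a coordinate, and elsewhere $|W|\gtrsim1$. Hence
\begin{equation}\label{rho}
\big|\{|W|\le\delta\}\big|\lesssim\delta,\qquad
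\int_0^\infty\frac{e^{-\eta z}}{\rho^2}\,dz\lesssim\frac1\delta,\qquad
\int_0^\infty\frac{e^{-\eta z}}{\rho}\,dz\lesssim|\log\delta|\lesssim|\log\alpha| .
\end{equation}
We use the spaces $Y=e^{-2\eta z}L^2$ and $X=e^{-2\eta z}H^2$, with the norms
\[
\|f\|_Y=\delta^{-1/2}\|e^{2\eta z}f\|,\qquad
\|\Omega\|_X=\|\rho\Omega\|_Y+\delta^2\|\Omega'\|_Y+\nu\|\Omega''\|_Y,
\]
and we write $|\Omega|_1=\int_0^\infty e^{\eta z}|\Omega|\,dz$. By Cauchy--Schwarz, \eqref{rho} and the inequality $\sup|u|^2\le2\|u\|\|u'\|$,
\begin{equation}\label{emb}
|\Omega|_1+\delta|\Omega(0)|+\delta\|\Omega\|_Y\lesssim\|\Omega\|_X,\qquad
\|e^{-\eta_0z}\|_Y\lesssim\delta^{-1/2},\qquad \|\rho^{-1}e^{-\eta_0z}\|_Y\lesssim\delta^{-1}.
\end{equation}

\section{The regular equation}\label{secL}

In this section we invert $L$, which takes the place of the Rayleigh operator.

\begin{proposition}\label{propS}
If $|\Omega|_1<\infty$, the equation $L\phi=\Omega$ has a unique solution $\phi=S\Omega$ for which $e^{\eta z}(|\phi|+|\phi'|)$ is bounded. It satisfies
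\begin{equation}\label{S}
|\phi(z)|+|\phi'(z)|\lesssim\int_z^\infty e^{\eta(x-z)}|\Omega(x)|\,dx,\qquad |p_\phi|\lesssim\alpha^2|\Omega|_1 .
\end{equation}
If $\Omega\in X$, then in addition
\begin{equation}\label{SX}
\nu\|E\phi\|_Y+\nu|\phi'''(0)-\Omega'(0)|\lesssim\delta^2\|\Omega\|_X,\qquad
\|T\phi\|_Y\lesssim\alpha^{1/2}\|\Omega\|_X .
\end{equation}
\end{proposition}

\begin{proof}
We may assume $\alpha\le\eta/2$. In the stated class, the equation is equivalent to
\[
\phi(z)=\int_z^\infty\frac{\sinh\alpha(x-z)}\alpha\,(\Omega+b_1\phi'+b_0\phi)(x)\,dx .
\]
The kernel and its $z$-derivative are $O(e^{\eta(x-z)})$. For the pair $e^{\eta z}(\phi,\phi')$, this is a Volterra equation with kernel $O(e^{-\eta_0x})$. The $n$th term of its Picard series is at most $\frac{C^{n+1}}{n!}\int_z^\infty e^{\eta x}|\Omega|\,dx$. This gives existence, uniqueness and the first bound in \eqref{S}.

Every function $\phi$ satisfies $\phi''=L\phi+b_1\phi'+(b_0+\alpha^2)\phi$. This identity yields the bound on $p_\phi$, as well as
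\begin{equation}\label{pt}
e^{\eta_0z}|E\phi|+|\phi'''-(L\phi)'|\lesssim|\phi|+|\phi'|+|L\phi| .
\end{equation}
With \eqref{emb}, we get the first bound in \eqref{SX}. The second follows because $\|b_1p_\phi\|_Y\lesssim\alpha^2\delta^{-1/2}|\Omega|_1$ and $\alpha^2\delta^{-1/2}\le\alpha^{1/2}$.
\end{proof}

\section{The Airy equation}\label{secA}

We now invert $\cA$ under a Neumann condition, and then solve \eqref{red} with a source.

\begin{proposition}\label{propA}
The map $\Omega\mapsto(\cA\Omega,\Omega'(0))$ is a bijection from $X$ to $Y\times\mathbb C$, and
\begin{equation}\label{Airy}
\|\Omega\|_X\lesssim\|\cA\Omega\|_Y+\alpha\delta|\Omega'(0)| .
\end{equation}
\end{proposition}

\begin{proof}
Let $\cA_0=i\nu\partial_z^2+W$ and $N(u)=\|\rho u\|+\delta^2\|u'\|+\nu\|u''\|$. First take $u\in H^2$ with $u'(0)=0$, and put $f=\cA_0u$, $n_0=\delta\|u\|$ and $n_1=\delta^2\|u'\|$. Integration by parts gives
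\begin{equation}\label{energy}
\nu\|u'\|^2=-\Im\int f\bar u,\qquad
\|f\|^2=\nu^2\|u''\|^2+\|Wu\|^2+2\nu\Im\int U'u'\bar u .
\end{equation}
Thus
\[
n_1^2\le n_0\|f\|,\qquad \nu^2\|u''\|^2+\|Wu\|^2\le\|f\|^2+Cn_0n_1 .
\]
Separating the set $\{|W|\le\delta\}$ and using \eqref{rho}, we also have
\[
n_0^2\le\|Wu\|^2+C\delta^3\sup|u|^2\le\|Wu\|^2+Cn_0n_1 .
\]
Hence $n_0^2\le\|f\|^2+Cn_0^{3/2}\|f\|^{1/2}$. It follows that $n_0\lesssim\|f\|$, and then that $N(u)\lesssim\|f\|$. The adjoint of the Neumann realization of $\cA_0$ is its complex conjugate, which obeys the same bound. So this realization is bijective.

The function $u_*=-\delta e^{-z/\delta}$ has $u_*'(0)=1$. Since $\rho\lesssim\alpha+z$, it satisfies $\|\cA_0u_*\|\le N(u_*)\lesssim\alpha\delta^{3/2}$. Subtracting multiples of $u_*$, we see that
\[
u\mapsto\big(\cA_0u,\ \alpha\delta^{3/2}u'(0)\big)
\]
is a bijection from $(H^2,N)$ to $L^2\times\mathbb C$ whose inverse has norm $O(1)$.

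Finally let $u=e^{2\eta z}\Omega$, so that $N(u)\approx\delta^{1/2}\|\Omega\|_X$. The pair $(e^{2\eta z}\cA\Omega,\alpha\delta^{3/2}\Omega'(0))$ differs in norm from the preceding pair by at most
\[
C\big(\nu\|u'\|+\mu\|u\|+\alpha\delta^{3/2}|u(0)|\big)\lesssim(\delta+\mu/\delta+\alpha)N(u)\ll N(u).
\]
The proposition follows by a Neumann series.
\end{proof}

\begin{proposition}\label{solver}
For each $f\in Y$ there is a unique $\Omega\in X$ such that
\[
\cA\Omega-TS\Omega=f,\qquad\Omega'(0)=0 .
\]
It satisfies $\|\Omega\|_X\lesssim\|f\|_Y$. For fixed $\alpha$ and $R$, the operators $S$ and $f\mapsto\Omega$ depend continuously on $c\in Q$.
\end{proposition}

\begin{proof}
By \eqref{SX}, $TS:X\to Y$ has norm $O(\alpha^{1/2})$, so the first two assertions follow from Proposition \ref{propA}. The norms on $X$ for different $c$ are equivalent, the coefficients depend continuously on $c$, and inversion of bounded operators is continuous. This gives the last assertion.
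\end{proof}

\section{The singularity in the critical layers}

The main source in \eqref{red} is $b_1p_\phi$. We show that on such a source $\cA^{-1}$ acts, to the accuracy we need, as multiplication by the \emph{real} function
\[
q=W/\rho^2 .
\]
This is the only step which distinguishes the Blasius case.

\begin{lemma}\label{sing}
Let $g=b_1p$, where $|p|+|p'|+|p''|\lesssim\alpha$. Then $qg\in X$ and
\[
\|\cA(qg)-g\|_Y+\alpha\delta|(qg)'(0)|\ll\tau .
\]
\end{lemma}

\begin{proof}
We have $|U''|\lesssim|U|^me^{-\eta_0z}$. For $m=0$ this is \eqref{decay}, and for $m=2$ it follows from Taylor's formula at the zeros of $U$. Since $|U|\lesssim\alpha+\rho$ and $\rho\lesssim1$, \eqref{b} gives
\[
|g|\lesssim\alpha(\alpha^m+\rho)e^{-\eta_0z},\qquad |g'|+|g''|\lesssim\alpha e^{-\eta_0z}.
\]
Moreover $|\partial_z^kq|\lesssim\rho^{-1-k}$ for $k\le2$, so $qg\in X$. Now $Vq-1=-\delta^2\rho^{-2}-iq\Im c$ and $\mu\le\delta\le\rho$. Therefore
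\begin{align*}
|\cA(qg)-g|&\le|Vq-1|\,|g|+\nu|\Da(qg)|\\
&\lesssim\Big(\frac{\delta^2}{\rho^2}+\frac\mu\rho\Big)|g|+\frac{\alpha\delta^2}\rho e^{-\eta_0z}
\lesssim\alpha\Big((\alpha^m+\delta)\frac\delta\rho+\mu\Big)e^{-\eta_0z}.
\end{align*}
By \eqref{emb} and \eqref{scales},
\[
\|\cA(qg)-g\|_Y\lesssim\alpha^{1+m}+\alpha\delta+\alpha^2\delta^{-1/2}\tau\ll\tau .
\]
At the wall $\rho\approx\alpha$. Hence $|(qg)'(0)|\lesssim1/\alpha$, and the boundary term is $O(\delta)=o(\tau)$.
\end{proof}

\section{Construction of the slow mode}

The slow mode is a perturbation of $Ve^{-\alpha z}$. We do not need to expand it, only to show that it is almost real.

\begin{proposition}\label{slow}
Equation \eqref{red} has a solution $\phi_s=Ve^{-\alpha z}+\psi$, with $|\psi|+|\psi'|\lesssim e^{-\eta z}$ and $L\phi_s\in X$, such that $\phi_s'(0)\ne0$ and
\[
\Re\frac{J(\phi_s)}{\phi_s'(0)}=(a+o(1))\alpha,\qquad \Im\frac{J(\phi_s)}{\phi_s'(0)}=o(\mu).
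\]
\end{proposition}

\begin{proof}
{\bf Construction.} Since $U''=b_1U'+b_0V$, we have
\[
L(Ve^{-\alpha z})=-\alpha h,\qquad h=(2U'-b_1V)e^{-\alpha z}=O(e^{-\eta_0z}).
\]
So $\phi_*=Ve^{-\alpha z}+\alpha Sh$ solves $L\phi_*=0$. From \eqref{S} and $V^2=U_+^2+O(\alpha+e^{-\eta_0z})$ we get
\[
p_{\phi_*}=\alpha^2\int_z^\infty V^2e^{-\alpha x}\,dx+O(\alpha^2)=\alpha U_+^2e^{-\alpha z}+O(\alpha^2).
\]
Together with \eqref{pt}, this gives $\|T\phi_*\|_Y\lesssim\alpha\delta^{-1/2}\le\alpha^{-1/2}$. Let $\Omega$ be given by Proposition \ref{solver} with $f=T\phi_*$, and set
\[
\phi_s=\phi_*+S\Omega,\qquad \psi=S(\alpha h+\Omega),\qquad p=p_{\phi_s}.
\]
Then $L\phi_s=\Omega$, $\phi_s$ solves \eqref{red}, and $\|\Omega\|_X\lesssim\alpha^{-1/2}$. Proposition \ref{propS} and \eqref{pt} yield $|\phi_s|\lesssim\alpha^{-1/2}$ and
\begin{equation}\label{rough}
p=\alpha U_+^2e^{-\alpha z}+O(\alpha^{3/2}),\qquad
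\nu\|E\phi_s\|_Y+\nu|\phi_s'''(0)|\lesssim\delta^2\alpha^{-1/2}=\alpha^{1/6}\mu^{4/3}\ll\mu .
\end{equation}

{\bf Approximation of $\Omega$.} By \eqref{mom}, $p''=\alpha^2(p-2U'\phi_s)$. Thus $p$ and $p''$ are $O(\alpha)$, and so is $p'$ by interpolation. Lemma \ref{sing} therefore applies to $g=b_1p$. We have $\cA\Omega=g-i\nu E\phi_s$ and $\Omega'(0)=0$. Applying \eqref{Airy} to $\Omega-qg$, we find
\begin{equation}\label{close}
|\Omega-qg|_1\lesssim\|\Omega-qg\|_X\ll\tau .
\end{equation}
By \eqref{rho}, $|qg|_1\lesssim\alpha|\log\alpha|$. Hence $|\Omega|_1\ll1$, and \eqref{S} gives
\begin{equation}\label{lead}
|\psi|+|\psi'|\ll e^{-\eta z},\qquad \phi_s'(0)=\lambda+o(1).
\end{equation}

{\bf Imaginary parts.} Let $I=\mu+|\Im\Omega|_1$. By \eqref{b} and \eqref{lead},
\[
L(\Im\psi)=\Im(\Omega+\alpha h)+(\Im b_1)\bar\psi'+(\Im b_0)\bar\psi=\Im\Omega+O(\mu e^{-\eta_0z}).
\]
Proposition \ref{propS} gives $|\Im\psi|+|\Im\psi'|\lesssim Ie^{-\eta z}$. Consequently
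\[
\Im\cA\phi_s=\Im(V^2)e^{-\alpha z}+\Im(V\psi)+\nu\Re\Da\phi_s
\]
has $L^1$ norm $O(\mu/\alpha+I+\nu)=O(I/\alpha)$. We deduce that
\[
|\Im\phi_s'(0)|\lesssim I,\qquad |\Im p|\lesssim\alpha I,\qquad |\Im g|\lesssim\alpha Ie^{-\eta_0z}.
\]
Since $q$ is real, \eqref{close} and \eqref{rho} now give
\[
I\le\mu+|q\Im g|_1+o(\tau)\le C\alpha|\log\alpha|\,I+o(\tau).
\]
Thus $I\ll\tau$. In view of \eqref{rough}, we conclude that
\[
J(\phi_s)=(U_+^2+o(1))\alpha,\qquad \Im J(\phi_s)=o(\mu),\qquad \Im\phi_s'(0)=o(\tau).
\]
Dividing by $\phi_s'(0)=\lambda+o(1)$ and recalling that $\alpha\tau=\mu$, we obtain the proposition.
\end{proof}

\section{Construction of the fast mode}

The fast mode is a perturbation of a Stokes layer $e^{-\kappa z}$. With the principal square root, let
\[
\kappa=e^{-i\pi/4}\sqrt{c/\nu},\qquad \sigma=\frac\lambda{c\kappa}.
\]
Then $i\nu\kappa^2=c$, $\Re\kappa\approx|\kappa|\approx1/\mu$ and $|\sigma|\approx\tau$.

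\begin{proposition}\label{fast}
Equation \eqref{red} has a solution $\phi_f\in S(X)$ such that $\phi_f'(0)\neq0$ and
\[
\frac{J(\phi_f)}{\phi_f'(0)}=c-\frac\lambda\kappa+o(\mu).
\]
\end{proposition}

\begin{proof}
In the variable $Z=\kappa z$ we have $i\nu\partial_z^2+\lambda z-c=c(\partial_Z^2-1+\sigma Z)$. We take
\[
\Omega_0=\kappa\Big(1+\frac\sigma4(Z^2+Z)\Big)e^{-Z},\qquad \phi_0=S\Omega_0 .
\]
Let $k(z)=e^{-z\Re\kappa/2}$, so that $|\Omega_0|\lesssim k/\mu$ and $\|k\|_Y\lesssim(\mu/\delta)^{1/2}\ll1$. Since $(\partial_Z^2-1)[(Z^2+Z)e^{-Z}]=-4Ze^{-Z}$,
\[
\cA\Omega_0=\frac{\lambda\sigma}4(Z^3+Z^2)e^{-Z}+(U-\lambda z-i\nu\alpha^2)\Omega_0=O(\tau k).
\]
By \eqref{S}, $|\phi_0|+|\phi_0'|\lesssim k$. Hence $\phi_0''=\Omega_0+O(k)$ and $p_{\phi_0}=O(\alpha^2\mu)$. By \eqref{pt}, $\nu E\phi_0$ and $\nu(\phi_0'''-\Omega_0')$ are $O(\alpha\mu k)$. It follows that
\[
\|\cA\Omega_0-T\phi_0\|_Y\lesssim\tau\|k\|_Y+\alpha^2\delta^{-1/2}\mu\ll\tau,
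\]
and that
\begin{align*}
\phi_0'(0)&=-\int_0^\infty\Omega_0\,dz+O(\mu)=-\Big(1+\frac{3\sigma}4\Big)+o(\tau),\\
J(\phi_0)&=i\nu\Omega_0'(0)+O(\alpha\mu)=-c\Big(1-\frac\sigma4\Big)+o(\mu).
\end{align*}
Let $\Omega_1$ be given by Proposition \ref{solver} with $f=T\phi_0-\cA\Omega_0$. Then $\phi_f=\phi_0+S\Omega_1$ solves \eqref{red}, and $\|\Omega_1\|_X\ll\tau$. By Proposition \ref{propS}, the correction $S\Omega_1$ contributes $o(\tau)$ to $\phi_f'(0)$ and $O(\alpha^2\tau)=o(\mu)$ to $J(\phi_f)$. Since $|c|\tau\approx\mu$ and $|\sigma|^2\ll\tau$, the ratio equals $c(1-\sigma)+o(\mu)$, as claimed.
\end{proof}

\section{The dispersion relation}

It remains to choose $c$ so that a combination of the two modes satisfies the no-slip condition.

\begin{proof}[Proof of Theorem \ref{main}]
For $c\in Q$ let
\[
\phi=\frac{\phi_s}{\phi_s'(0)}-\frac{\phi_f}{\phi_f'(0)},\qquad F(c)=c+J(\phi).
\]
The function $\phi$ satisfies the hypotheses of Lemma \ref{factor}, and $\phi'(0)=0$. It is nonzero, since $e^{\alpha z}\phi\to(U_+-c)/\phi_s'(0)$ at infinity. The two modes were built from explicit functions by the operators of Proposition \ref{solver}, so $F$ is continuous on $Q$.

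We have $\lambda/\kappa=\lambda\mu e^{i\pi/4}(\alpha/c)^{1/2}$ and $\arg c=o(1)$. Propositions \ref{slow} and \ref{fast} therefore give
\[
\Re F(c)=(a+o(1))\alpha,\qquad
\Im F(c)=\Im\frac\lambda\kappa+o(\mu)=\gamma\mu\Big(\frac{a\alpha}{\Re c}\Big)^{1/2}+o(\mu).
\]
On $Q$ the last square root lies between $1/\sqrt2$ and $\sqrt2$. So $F$ maps $Q$ into itself when $A$ is large, and by Brouwer's theorem it has a fixed point $c\in Q$. For this $c$ we have $J(\phi)=0$, hence $\phi(0)=0$ by \eqref{wall}. Thus $\hat v=(\phi',-i\alpha\phi)$ and $\hat p=p_\phi$ define a mode of \eqref{NS}, and \eqref{rate} holds.
\end{proof}

At the fixed point, $\Re c=(a+o(1))\alpha$ and $\alpha\Im c=(\gamma+o(1))R^{-1/2}$. This agrees with the expansion in \cite{BDG}.

\appendix
\section{A degenerate profile}\label{app}

The wall jet $U=4(e^{-z}-e^{-2z})$ satisfies $U'(0)>0$ and \eqref{decay}, but $U_+=U(0)=0$. We show that Theorem \ref{main} fails for it, whatever constants are put in \eqref{range} and \eqref{rate}. We do not claim that this flow is stable.

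\begin{proposition}
Let $U$ be as above, fix $A>0$ and $K>1$, and let $\alpha=AR^{-1/4}$. For large $R$ there is no mode with $K^{-1}\le\alpha\sqrt R\,\Im c\le K$.
\end{proposition}

\begin{proof}
Suppose that such modes exist along a sequence $R\to\infty$. In this proof, constants may depend on $A$ and $K$, and $o(\cdot)$ refers to this sequence. We have $\nu\approx\alpha^3$ and $\Im c\approx\alpha$, so $|V|\gtrsim\alpha$.

The coefficients of \eqref{OS} converge exponentially, and its exponents at infinity are $\pm\alpha$ and $\pm(\alpha^2-ic/\nu)^{1/2}$. Hence $\phi$ and its derivatives decay at least like $e^{-\alpha z}$. Integrating \eqref{OS} from infinity gives \eqref{mom}, and we write $p=p_\phi$. Testing \eqref{OS} with $\bar\phi$ and taking real parts gives
\[
\int W(|\phi'|^2+\alpha^2|\phi|^2)=-\frac12\int U''|\phi|^2 .
\]
Since $|\phi|^2\le z\|\phi'\|^2$, it follows that $c$ is bounded. Put
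\[
s=|c-1|,\qquad D=\alpha^{-1}|c|^{-2}+s^{-3/2},\qquad M_\beta=\int_0^\infty e^{-(\alpha+\beta)z}|V|^{-2}\,dz .
\]
The substitution $u=U(z)$ sends $dz$ to $du/(u\sqrt{1-u})$ on $(0,1)$. For $0<\theta\le1$ it sends $e^{-\theta z}dz$ to a measure with density $O(u^{\theta-1}+(1-u)^{-1/2})$. Splitting the resulting integrals at $u=|c|/2$ and $1-u=s/2$, we find
\[
\alpha M_0\lesssim|c|^{-2}+s^{-1/2},\qquad \alpha M_{1/4}\lesssim|c|^{-3/4}+s^{-1/2}.
\]
Since $\alpha\lesssim|c|,s\lesssim1$ and $s^{-1}\le D^{2/3}$, this implies
\begin{equation}\label{M}
\alpha^2M_{1/4}=o(1),\qquad \alpha M_0+\alpha^2M_{1/4}^2+|c|^{-2}\lesssim|c|^{-2}+s^{-1}=o(D).
\end{equation}

{\bf Step 1: a change of unknown.} Let $w=e^{\theta z}$ with $|\theta|\le1$, and $\|u\|_w=\|wu\|$. Suppose that $wu\in H^2$ and that $u(0)=0$ or $u'(0)=0$. The imaginary part of $\int w^2\bar u\,\cA u$ gives $\alpha\|u\|_w+\alpha^2\|u'\|_w\lesssim\|\cA u\|_w$. Expanding the square as in \eqref{energy}, we obtain
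\begin{equation}\label{acc}
\|Vu\|_w+\alpha^2\|u'\|_w+\nu\|u''\|_w\lesssim\|\cA u\|_w .
\end{equation}
By the Lax--Milgram lemma, the Dirichlet problem for $\cA$ is solvable with each of these weights. Transposing \eqref{acc} for the weight $1/w$ gives $\|u\|_w\lesssim\|V^{-1}\cA u\|_w$ when $u(0)=0$.

Following an idea of Dietert and G\'erard-Varet \cite{DG}, we solve $\cA\psi=\phi$ with $\psi(0)=0$ and $e^{\alpha z/2}\psi\in H^2$. Let $H=\psi'$ and $G=\cA H=\phi'-U'\psi$. The no-slip condition and \eqref{mom} become
\begin{equation}\label{HG}
\cA G=-p-i\nu(2U''H+U'''\psi),\qquad G(0)=H'(0)=0,\qquad\int_0^\infty H=0 .
\end{equation}
Let $P=\sup e^{\alpha z}|p|$, and take $w=e^{(\alpha-\beta)z/2}$ with $\beta\in\{0,\frac14\}$. By Cauchy--Schwarz, $\|e^{-z}\psi\|_w\lesssim\|H\|_w$. Thus
\[
\|VH\|_w+\alpha^2\|H'\|_w\lesssim\|G\|_w\lesssim PM_\beta^{1/2}+\alpha\|VH\|_w .
\]
The last term can be absorbed. In particular $P>0$, and we normalize $P=1$. By Cauchy--Schwarz again,
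\begin{equation}\label{L1}
\int_0^\infty e^{-\beta z}\big(|H|+\nu|H'|+|G/V|\big)\,dz\lesssim M_\beta .
\end{equation}
For $\beta=\frac14$ we also get $\|G\|_w\lesssim1/\alpha$, and then $\|\cA G\|_w\lesssim1$ from \eqref{HG}. So \eqref{acc} yields
\begin{equation}\label{tr}
\nu|H(0)|+\nu|G'(0)|\lesssim1 .
\end{equation}
Since $\phi=\cA\psi$, \eqref{L1} implies $\int e^{-z/4}(|\psi|+|\phi|)\lesssim M_{1/4}$. Integrating $\Da p=-2\alpha^2U'\phi$ from infinity, we obtain
\begin{equation}\label{p0}
p=p_0e^{-\alpha z}+O(\alpha^2M_{1/4}e^{-z/2}),\qquad |p_0|=1+o(1).
\end{equation}

{\bf Step 2: a test function.} For $\Im\xi<0$ and $\theta\ge0$ let
\[
I_n(\xi,\theta)=\int_0^\infty t^ne^{-it\xi-\theta t^3/3}\,dt .
\]
By scaling, the $L^1$ norm of $\partial_t^{n+1}(t^ne^{-\theta t^3/3})$ does not depend on $\theta>0$. So $n+1$ integrations by parts give $|I_n|\le C_n|\xi|^{-n-1}$. We have $\partial_\xi I_n=-iI_{n+1}$ and $\partial_\theta I_n=-\frac13I_{n+3}$. The operator $\xi+i\theta\partial_\xi^2$ acts on the exponential as $i\partial_t$, so it maps $-I_1$ to $iI_0$ and $iI_0$ to $1$. Set
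\[
g_1=iI_0(V,\nu U'^2),\qquad g_2=-I_1(V,\nu U'^2).
\]
The chain rule and the bound $\nu\lesssim\alpha|V|^2$ give
\[
\cA g_1=1+O(\alpha),\qquad \cA g_2=g_1+O(\alpha/|V|),\qquad |g_1'|+|g_2|\lesssim|V|^{-2}.
\]
We apply Green's formula twice, and use \eqref{HG}--\eqref{tr} and \eqref{M}:
\[
\int g_2\,\cA G=\int H+O(\alpha M_0)+i\nu(g_1'H-g_2G')(0)=o(D).
\]
On the other hand, \eqref{HG}, \eqref{L1} and \eqref{p0} give
\[
\int g_2\,\cA G=-p_0\int e^{-\alpha z}g_2+O(\alpha^2M_{1/4}^2+\alpha M_0).
\]
Hence $\int e^{-\alpha z}g_2=o(D)$. With $I_3$ and $I_4$ evaluated at $(V,r\nu U'^2)$, we have
\[
g_2-V^{-2}=\frac{\nu U'}3\int_0^1U'I_4\,dr,\qquad U'I_4=i\frac{d}{dz}I_3+O(|V|^{-4}).
\]
An integration by parts shows that $\int e^{-\alpha z}(g_2-V^{-2})=O(|c|^{-2}+\alpha M_0)$. Therefore
\begin{equation}\label{zero}
\int_0^\infty e^{-\alpha z}V^{-2}\,dz=o(D).
\end{equation}

{\bf Step 3: evaluation.} Write $V^{-2}=c^{-2}+U(c^{-1}V^{-2}-c^{-2}V^{-1})$. The first term contributes $1/(\alpha c^2)$ to \eqref{zero}. In the second, replacing $e^{-\alpha z}$ by $1$ costs $O(\alpha|c|^{-1}M_{1/4}+|c|^{-2})=o(D)$. The substitution $U=1-t^2$ then gives
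\[
\int_0^\infty(V^{-2}-c^{-2})\,dz=\frac d{dc}\int_0^\infty\frac U{cV}\,dz=-\frac d{dc}\frac{2\Theta(c)}c,
\qquad\Theta(c)=\int_0^1\frac{dt}{t^2+c-1}.
\]
Near $c=1$, the function $\Theta-\frac\pi2(c-1)^{-1/2}$ is holomorphic. Away from $c=1$, the formula $\Theta=\frac1{2\zeta}\log\frac{\zeta-1}{\zeta+1}$, with $\zeta^2=1-c$, shows that $|\Theta|+|c\Theta'|\lesssim|\log\alpha|$. So \eqref{zero} reads
\[
\frac1{\alpha c^2}+\frac\pi2(c-1)^{-3/2}=o(D).
\]
By the definition of $D$, the ratio of the two terms on the left tends to $-1$. As $c$ is bounded, this forces $c\to1$ and $(c-1)^{3/2}=-(\frac\pi2+o(1))\alpha$. Since $0<\arg(c-1)<\pi$, we get $\arg(c-1)\to2\pi/3$, and so $\Im c\approx\alpha^{2/3}$. This contradicts $\Im c\approx\alpha$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AWXY} R. Alexandre, Y.-G. Wang, C.-J. Xu and T. Yang, Well-posedness of the Prandtl equation in Sobolev spaces, \emph{J. Amer. Math. Soc.} 28 (2015), 745--784.

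\bibitem{BDG} D. Bian, S. Dai and E. Grenier, The dispersion relation of Tollmien--Schlichting waves, arXiv:2511.13438.

\bibitem{BG1} D. Bian and E. Grenier, Long waves instabilities, arXiv:2205.12001.

\bibitem{BG2} D. Bian and E. Grenier, Instabilities of shear layers, arXiv:2312.16955.

\bibitem{CLWZ} Q. Chen, T. Li, D. Wei and Z. Zhang, Transition threshold for the 2-D Couette flow in a finite channel, \emph{Arch. Ration. Mech. Anal.} 238 (2020), 125--183.

\bibitem{CWZ} Q. Chen, D. Wu and Z. Zhang, Tollmien--Schlichting waves near neutral stable curve, arXiv:2502.02258.

\bibitem{DG} H. Dietert and D. G\'erard-Varet, Well-posedness of the Prandtl equation without any structural assumption, arXiv:1809.11004.

\bibitem{DR} P. G. Drazin and W. H. Reid, \emph{Hydrodynamic Stability}, Cambridge University Press, 1981.

\bibitem{GMM} D. G\'erard-Varet, Y. Maekawa and N. Masmoudi, Gevrey stability of Prandtl expansions for 2-dimensional Navier--Stokes flows, \emph{Duke Math. J.} 167 (2018), 2531--2631.

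\bibitem{GGN} E. Grenier, Y. Guo and T. T. Nguyen, Spectral instability of characteristic boundary layer flows, \emph{Duke Math. J.} 165 (2016), 3085--3146; arXiv:1406.3862.

\bibitem{LWZ} H. Li, Y. Wang and Z. Zhang, Neutral curves and traveling waves in plane Poiseuille flow, arXiv:2607.21265.

\bibitem{Lin} C. C. Lin, \emph{The Theory of Hydrodynamic Stability}, Cambridge University Press, 1955.

\bibitem{LYZ} C.-J. Liu, T. Yang and Z. Zhang, Analysis on Tollmien--Schlichting wave in the Prandtl--Hartmann regime, arXiv:2110.04979.

\bibitem{MWWZ} N. Masmoudi, Y. Wang, D. Wu and Z. Zhang, Tollmien--Schlichting waves in the subsonic regime, arXiv:2305.03229.

\bibitem{MW} N. Masmoudi and T. K. Wong, Local-in-time existence and uniqueness of solutions to the Prandtl equations by energy methods, \emph{Comm. Pure Appl. Math.} 68 (2015), 1683--1741.

\end{thebibliography}

\end{document}
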